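\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\E{{\cal E}}
\def\M{{\cal M}}
\def\Q{{\cal Q}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\DD{{\bf D}}
\def\bp{{\bf p}}
\def\bu{{\bf u}}
\def\rk{{\rm rk}\,}
\def\ad{{\rm ad}}
\def\qed{\hfill$\Box$\medskip}

\title{Pieri formulas for Coxeter groups, deformed quadratic algebras and elliptic Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kirillov and Maeno proved a Pieri formula for the elementary symmetric polynomials in an elliptic deformation of the Fomin-Kirillov algebra. We prove such a formula for every finite Coxeter group $W,$ every parabolic subgroup $P$ and every $P$-invariant polynomial. It holds in a finitely presented algebra with independent parameters, and it needs only quadratic relations when the components of $P$ are of type $A$ or $D.$ For every Weyl group this algebra has a representation in terms of elliptic functions. For positive coupling constants we determine all relations among the Dunkl elements and among the truncated elliptic Dunkl operators.
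\end{abstract}

\section*{Introduction}
Let $W$ be a Weyl group with root system $R.$ Buchstaber, Felder and Veselov \cite{BFV} found the commuting elliptic Dunkl operators
\[ \partial_{\xi}+\sum_{\alpha\in R_+}c_{\alpha}(\xi,\alpha)\,
\sigma_{(\alpha^{\vee},\lambda)}((\alpha,x))\,s_{\alpha}, \]
where $\sigma$ is the Kronecker function. Omitting the derivative gives the truncated operators. In the rational case the truncated Dunkl operators, formed from divided differences, generate the coinvariant algebra of $W$ \cite{Du}, \cite{Ba}. Kirillov \cite[Introduction]{K} asks which algebra the elliptic ones generate.

For $W=S_n,$ Kirillov and Maeno \cite{KM2} lifted the truncated operators to the Dunkl elements $\theta_i=\sum_{j\neq i}[ij]$ in a deformation of the Fomin-Kirillov algebra \cite{FK} with $[ij]^2=\wp(\lambda_i-\lambda_j)-\wp(x_i-x_j).$ Their Theorem 3.1 is an elliptic Pieri formula, which extends that of Postnikov \cite{Po}. It evaluates a $\lambda$-dependent deformation of the elementary symmetric polynomial $e_k(\theta_i\,|\,i\in I).$ The answer contains neither $\lambda$ nor any generator $[ij]$ with $i,j\in I.$ For $I=\{1,\ldots,n\}$ it gives relations among the $\theta_i.$

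This paper has three main results. The first (Theorem 2.1) extends the Pieri formula from $S_n$ to any finite Coxeter group $W,$ from $I$ to any parabolic subgroup $P,$ and from $e_k$ to any $P$-invariant polynomial. The two families of $\wp$-functions are replaced by independent parameters $p$ and $u,$ and the answer contains neither $p$ nor any root of $P.$ The second (Theorem 3.1) gives an elliptic representation for every Weyl group. In it the deformed invariants become integrals of the classical elliptic Calogero-Moser system. The third (Theorem 4.1) shows, for positive couplings, that the relations obtained for $P=W$ are complete. It answers Kirillov's question for the operators above in all types.

The formula holds in an algebra $\A_W$ with one generator $[\alpha]$ for each positive root. In types $A$ and $D$ the defining relations are at most quadratic in these generators. Other types have finitely many further relations, modelled on $[\alpha]^2=p_{\alpha}-u_{\alpha},$ which involve only words whose reflections multiply to $1.$ These are imposed, not deduced, and they cannot be omitted for $B_2.$ We have not been able to decide whether they are redundant in type $E.$ They are not used, whatever $W$ is, if the components of $P$ have type $A$ or $D.$

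Several earlier works are close to ours. The quadratic relations come from the bracket algebra of \cite{KM1}, where an undeformed Pieri formula for elementary symmetric polynomials in types $B$ and $D$ is given. The adjoint action that we use goes back to Fomin and Procesi \cite{FP} and to \cite[Lemma 2.1]{KM1}. The equivariant variables come from \cite{KM3}, and more general parameters in type $A$ are treated in \cite{K}. Etingof, Felder, Ma and Veselov \cite{EFMV} introduced the substitution of elliptic Dunkl operators into classical Hamiltonians. For operators, the case $P=W$ of our formula is essentially due to Chalykh \cite[Proposition 5.1]{Ch}; see \cite{CM} for an $R$-matrix version in type $A.$ We do not use these results on Hamiltonians.

In Section 1 we define $\A_W$ and the deformed invariants. Section 2 contains the Pieri formula. In Section 3 we construct the elliptic representation, and in Section 4 we determine the subalgebra generated by the Dunkl elements. In Section 5 we give closed formulas in types $A$ and $D$ and recover \cite[Theorem 3.1]{KM2}.

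\section{Deformation of quadratic algebra}
Let $W$ be a finite reflection group of a Euclidean space $V.$ Let $R$ be a $W$-stable set consisting of two roots $\pm\alpha$ for each reflection $s_{\alpha}.$ Fix positive roots $R_+$ and put $\alpha^{\vee}=2\alpha/(\alpha,\alpha).$ A parabolic subgroup $P$ is the pointwise stabilizer of a subspace. We write $R_P$ and $R_P^+$ for its roots and positive roots, and $V_P$ for their span. Thus $R_P=R\cap V_P$ and $\rk P=\dim V_P.$ Let $S=S(V)$ be the complex symmetric algebra, with generators $y_{\xi}$ depending linearly on $\xi\in V.$

We first describe the parameters. For each irreducible parabolic subgroup $P$ choose a subspace $U_P\subset S(V_P)^P$ spanned by a system of homogeneous basic invariants. By complete reducibility we may assume $wU_P=U_{wPw^{-1}}$ for all $w\in W.$ Let $Z_P$ be the space of linear maps $U_P\to S(V_P)$ which send each element of degree $d$ to a sum of terms of degrees $d-2k$ with $k\geq\rk P.$ Put
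\[ Z=\bigoplus_P Z_P,\qquad \Lambda=\C[Z]. \]
The group $W$ acts on both. A coordinate on $Z_P$ belonging to the index $k$ is given {\it degree} $2k$ and {\it support} $P.$ For $f\in U_P$ let $z_P(f)\in S(V_P)\otimes\Lambda$ be the value at $f$ of the generic element of $Z_P.$

The space $Z_P$ is nonzero only if the Coxeter number of $P$ is at least $2\,\rk P.$ So it vanishes for types $A_n$ $(n\geq2)$ and $D_n.$ It has dimension one for $A_1,$ $B_n$ and $E_6.$ For $P=\langle s_{\alpha}\rangle$ we normalize the coordinate $z_{\alpha}=z_{-\alpha}$ by $z_P(y_{\alpha}^2)=(\alpha,\alpha)^2z_{\alpha}.$

The variables $y_{\xi}$ have degree one and trivial support. The support of a monomial is the smallest parabolic subgroup containing the supports of its factors; its root space is the sum of theirs. We write $g^{[P]}$ for the part of $g$ with support $P,$ and $\rho_P(g)=\sum_{P'\subset P}g^{[P']}.$ The map $\rho_P$ is the homomorphism which kills all generators not supported in $P.$

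\begin{dfn}{\rm
We define homomorphisms $S^P\to S\otimes\Lambda,$ $f\mapsto f_P=f_P(y;z),$ by induction on $P.$ If $P_1,\ldots,P_t$ are the irreducible components of $P,$ then $S^P$ is the polynomial ring on $V_P^{\perp}\oplus U_{P_1}\oplus\cdots\oplus U_{P_t}.$ Put $f_P=f$ on $V_P^{\perp}$ and $f_P=f_{P_i}$ on $U_{P_i}.$ For irreducible $P$ and $f\in U_P$ put
\begin{equation}\label{def}
f_P=\sum_{P'\subsetneq P}(f_{P'})^{[P']}-z_P(f),
\end{equation}
where $P'$ runs over parabolic subgroups.}
\end{dfn}

By induction, the map $f\mapsto f_P$ preserves degrees and involves only parameters supported in $P.$ It satisfies $w(f_P)=(wf)_{wPw^{-1}},$ and it sends $S(V')^P$ into $S(V')\otimes\Lambda$ whenever $V'\supset V_P.$

\begin{lem}
For $P'\subset P$ and $f\in S^P$ one has $\rho_{P'}(f_P)=f_{P'}.$ In particular $f_P(y;0)=f.$
\end{lem}
{\it Proof.} Both sides are homomorphisms in $f,$ so we check generators, using induction on $P.$ Let $P$ be irreducible, $P'\neq P$ and $f\in U_P.$ For $P''\subset P'$ we know that $(f_{P''})^{[P'']}=(f_{P'})^{[P'']},$ so (\ref{def}) gives the claim. If $P$ is reducible, then $P'=\prod P_i'$ with $P_i'\subset P_i.$ For $f\in U_{P_i}$ both sides equal $f_{P_i'}.$ \qed

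Let $\beta_0,\beta_1$ be nonproportional roots, and let $m$ be the order of $s_{\beta_1}s_{\beta_0}.$ Put $\beta_{k+1}=-s_{\beta_k}\beta_{k-1}.$ The product $s_{\beta_{k+1}}s_{\beta_k},$ the bivector $\beta_{k+1}\wedge\beta_k$ and the scalar product of $\beta_{k+1}$ and $\beta_k$ do not depend on $k.$ Hence $s_{\beta_0},\ldots,s_{\beta_{m-1}}$ are the $m$ reflections of a dihedral group, and $\beta_{k+m}=\pm\beta_k$ with a sign independent of $k.$

\begin{dfn}{\rm
The algebra $\Q_W$ is generated by symbols $[\alpha],$ $\alpha\in R,$ and by the commutative ring $S\otimes\Lambda_p\otimes\Lambda_u,$ where $\Lambda_p$ and $\Lambda_u$ are copies of $\Lambda.$ The relations are:\\
(i) $[-\alpha]=-[\alpha],$\\
(ii) $\sum_{k=0}^{m-1}[\beta_{k+1}][\beta_k]=0$ for all nonproportional roots $\beta_0,\beta_1,$\\
(iii) $\Lambda_p$ is central, and $[\alpha]g=s_{\alpha}(g)[\alpha]$ for $g\in S\otimes\Lambda_u.$}
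\end{dfn}

For $m=2$ the relation (ii) says that two generators commute. For $m=3$ it is the three-term relation of \cite{FK}. The copies of $\zeta\in\Lambda$ are written $\zeta(p),$ $\zeta(u),$ and those of $z_{\alpha}$ are written $p_{\alpha},$ $u_{\alpha}.$ The group $W$ acts on $\Q_W$ through its action on all the generators, including $\Lambda_p.$

Give $[\alpha]$ degree one, support $\langle s_{\alpha}\rangle$ and {\it $W$-degree} $s_{\alpha}.$ The other generators have $W$-degree $1.$ The relations are homogeneous for the degree, the $y$-degree, the $W$-degree and the support. We call an element {\it closed} if its $W$-degree is $1.$

The Dunkl elements and their equivariant versions are
\[ \theta_{\xi}=\sum_{\alpha\in R_+}(\xi,\alpha)[\alpha],\qquad
\eta^P_{\xi}=y_{\xi}+\sum_{\alpha\in R_P^+}(\xi,\alpha)[\alpha],\qquad
\eta_{\xi}=\eta^W_{\xi}=y_{\xi}+\theta_{\xi}. \]

\begin{lem}
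Let $\omega$ be a skew-symmetric bilinear form or the scalar product. For $w\neq1$ one has
\begin{equation}\label{rot}
\sum_{\alpha,\beta\in R_+,\ s_{\alpha}s_{\beta}=w}\omega(\alpha,\beta)[\alpha][\beta]=0.
\end{equation}
If $w\in P,$ only roots of $P$ occur in this sum. The elements $\eta^P_{\xi},$ $\xi\in V,$ commute pairwise.
\end{lem}
{\it Proof.} The summand is even in $\alpha$ and in $\beta,$ so we may sum over $R\times R.$ The shift $(\beta_1,\beta_0)\mapsto(\beta_2,\beta_1)$ permutes the pairs in the sum and preserves $\omega.$ Each orbit contributes zero by (ii). The roots of each pair span $(1-w)V,$ which gives the second assertion.

Finally, $y_{\xi}[\alpha]-[\alpha]y_{\xi}=(\xi,\alpha^{\vee})y_{\alpha}[\alpha].$ So the terms linear in the brackets cancel in the commutator of $\eta^P_{\xi}$ and $\eta^P_{\xi'}.$ The quadratic terms vanish by (\ref{rot}) for
\begin{equation}\label{omega}
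\omega(\alpha,\beta)=(\xi,\alpha)(\xi',\beta)-(\xi',\alpha)(\xi,\beta).
\end{equation}
\qed

The next lemma rests on a standard property of products of reflections, cf.\ \cite{Ca}.

\begin{lem}
A closed monomial of $y$-degree zero and support $P$ has even degree, and this degree is at least $2\,\rk P.$
\end{lem}
{\it Proof.} Each parameter has even degree, at least twice the rank of its support. So it suffices to treat a word $[\alpha_1]\cdots[\alpha_l]$ with $s_{\alpha_1}\cdots s_{\alpha_l}=1.$ Taking determinants shows that $l$ is even.

Put $w_i=s_{\alpha_1}\cdots s_{\alpha_i}.$ The dimension of the fixed space of $w_i$ changes by at most one at each step. Suppose that $\alpha_i$ is not in the span $V'$ of the earlier roots. If $w_iv=v,$ then $s_{\alpha_i}v-v=w_{i-1}^{-1}v-v$ lies in $\R\alpha_i\cap V'=0.$ Thus $v$ is fixed by $w_{i-1}$ and orthogonal to $\alpha_i.$ Since $w_{i-1}$ fixes $V'^{\perp}\not\subset\alpha_i^{\perp},$ the dimension drops. So there are at least as many drops as the dimension of the span of all the $\alpha_i,$ and there are equally many rises. \qed

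For $f\in S^P$ put
\[ X_P(f)=f_P(\eta^P;p)-f_P(y;u). \]
For irreducible $P$ and homogeneous $f\in U_P,$ let $C_P(f)$ be the closed part of $X_P(f)^{[P]}.$ It is a polynomial in the $y_{\xi},$ $\xi\in V_P,$ with coefficients of $y$-degree zero.

\begin{dfn}{\rm
The algebra $\A_W$ is the quotient of $\Q_W$ by the relations:\\
(iv) all coefficients of all the $C_P(f)$ vanish.\\
We write $\A_W(P,d)$ for the quotient of $\Q_W$ by only those relations (iv) which are supported in $P$ and have degree at most $d.$}
\end{dfn}

By Lemma 1.3 and (\ref{def}), there is one relation (iv) for each coordinate $\zeta$ on $Z.$ It equates $\zeta(p)-\zeta(u)$ with a closed expression in the brackets and in parameters of smaller degree or support. In rank one it reads
\begin{equation}\label{sq}
[\alpha]^2=p_{\alpha}-u_{\alpha}.
\end{equation}
In types $A$ and $D$ there are no others.

Each of these quotients $\A$ inherits the four gradings. The relations (iv) have $y$-degree zero and are homogeneous in $W$-degree. Hence $\A=S\otimes\A^0,$ where $\A^0$ is the part of $y$-degree zero. The product is given by $cg=w(g)c$ for $g\in S$ and $c\in\A^0$ of $W$-degree $w.$

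\begin{prop}
Let $f\in S^P$ have degree at most $d.$ Then
\[ f_P(\eta^P;p)=f_P(y;u) \]
in $\A_W(P,d),$ and hence in $\A_W.$
\end{prop}
{\it Proof.} We use induction on $P.$ Both sides are homomorphisms in $f.$ We have $\eta^P_{\xi}=y_{\xi}$ for $\xi\in V_P^{\perp},$ and $\eta^P_{\xi}=\eta^{P_i}_{\xi}$ for $\xi\in V_{P_i}.$ So we may assume that $P$ is irreducible and $f\in U_P$ is homogeneous.

Put $X=X_P(f).$ For $P'\subsetneq P,$ Lemma 1.1 and the induction hypothesis give $\rho_{P'}(X)=X_{P'}(f)=0.$ Hence $X=X^{[P]},$ and the closed part of $X$ is $C_P(f)=0.$

The element $f_P(y;u)$ is $P$-invariant, so $X$ commutes with all the $\eta^P_{\xi}.$ Suppose that $X\neq0,$ and let $X'$ be its part of highest $y$-degree. Then $X'$ commutes with all the $y_{\xi}.$ Its component $X'_w$ of $W$-degree $w$ therefore satisfies $(y_{\xi}-y_{w\xi})X'_w=0.$ The algebra is a free $S$-module, so $X'_w=0$ for $w\neq1.$ Thus $X'$ is closed and nonzero, a contradiction. \qed

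\section{Pieri formula}
Fix a parabolic subgroup $P$ and an integer $d,$ and put $\A=\A_W(P,d).$ The group $P$ acts on $\A.$ For $\gamma\in R_P$ we use the adjoint operator of \cite{FP}, \cite{KM1},
\[ \ad_{\gamma}(a)=[\gamma]a-s_{\gamma}(a)[\gamma]. \]

\begin{lem}
The operator $\ad_{\gamma}$ kills $S\otimes\Lambda_u$ and satisfies
\[ \ad_{\gamma}(ab)=\ad_{\gamma}(a)b+s_{\gamma}(a)\ad_{\gamma}(b). \]
For $\beta\notin R_P,$ with $\beta_0=\beta$ and $\beta_1=\gamma,$ one has
\begin{equation}\label{ad}
\ad_{\gamma}[\beta]=-\sum_{k=2}^{m-1}[\beta_{k+1}][\beta_k],
\end{equation}
and no root on the right belongs to $R_P.$ In particular $\ad_{\gamma}[\beta]=0$ if $m=2,$ and $\ad_{\gamma}[\beta]=[\beta][s_{\beta}\gamma]$ if $m=3.$
\end{lem}
{\it Proof.} The first sentence follows from the definition and (iii). The terms $k=0,1$ in (ii) add up to $\ad_{\gamma}[\beta],$ which gives (\ref{ad}). The plane spanned by $\beta$ and $\gamma$ meets $V_P$ in $\R\gamma,$ and none of $\beta_2,\ldots,\beta_m$ lies on this line. \qed

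Define operators on $\A$ by
\[ Y_{\xi}(a)=y_{\xi}a+\sum_{\beta\in R_+\setminus R_P}(\xi,\beta)[\beta]a
+\sum_{\gamma\in R_P^+}(\xi,\gamma)\,\ad_{\gamma}(a). \]

\begin{lem}
The operators $Y_{\xi}$ commute with each other and with right multiplication by $\Lambda_u.$ One has $wY_{\xi}=Y_{w\xi}w$ for $w\in P.$
\end{lem}
{\it Proof.} We have $Y_{\xi}=L_{\xi}-T_{\xi},$ where
\[ L_{\xi}(a)=\eta_{\xi}a,\qquad
T_{\xi}(a)=\sum_{\gamma\in R_P^+}(\xi,\gamma)s_{\gamma}(a)[\gamma]. \]
Both are $P$-equivariant and right $\Lambda_u$-linear, and the $L_{\xi}$ commute by Lemma 1.2. The expression
\[ (L_{\xi}T_{\xi'}-T_{\xi'}L_{\xi})(a)=
\sum_{\gamma\in R_P^+}(\xi',\gamma)(\xi,\gamma^{\vee})\,\eta_{\gamma}s_{\gamma}(a)[\gamma] \]
is symmetric in $\xi$ and $\xi',$ so the mixed terms in the commutator of $Y_{\xi}$ and $Y_{\xi'}$ cancel. With $\omega$ as in (\ref{omega}) and $\beta=\pm s_{\gamma}\delta,$
\begin{align*}
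(T_{\xi}T_{\xi'}-T_{\xi'}T_{\xi})(a)
&=\sum_{\gamma,\delta\in R_P^+}\omega(\gamma,\delta)\,s_{\gamma}s_{\delta}(a)[s_{\gamma}\delta][\gamma]\\
&=\sum_{\gamma,\beta\in R_P^+}\omega(\gamma,\beta)\,s_{\beta}s_{\gamma}(a)[\beta][\gamma].
\end{align*}
This vanishes by (\ref{rot}). \qed

\begin{thm}
Let $W$ be a finite Coxeter group, $P$ a parabolic subgroup, and $f\in S^P$ a polynomial of degree at most $d.$ Write $f_P=\sum_ig_i\otimes\zeta_i$ with $g_i\in S$ and $\zeta_i\in\Lambda.$ Then in $\A_W(P,d),$ and hence in $\A_W,$
\begin{equation}\label{pieri}
f_P(y+\theta;p)=\sum_i\big(g_i(Y)\,1\big)\,\zeta_i(u).
\end{equation}
The rules of Lemma 2.1 expand the right-hand side into words in the $[\beta],$ $\beta\notin R_P,$ with coefficients in $S\otimes\Lambda_u.$
\end{thm}

\begin{cor}
Suppose that all components of $P$ have type $A$ or $D,$ or that $P$ is simply laced and $\deg f<12.$ Then $f_P$ involves only the parameters $z_{\alpha}.$ For any $W,$ the formula {\rm(\ref{pieri})} then follows from {\rm(i)--(iii)} and the relations {\rm(\ref{sq})} for $\alpha\in R_P.$
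\end{cor}

\noindent{\it Proof of Theorem 2.1.} Let $\A'\subset\A^0$ be generated by $\Lambda_p,$ $\Lambda_u$ and the $[\gamma],$ $\gamma\in R_P.$ We make the subalgebra $S\otimes\A'$ of $\A$ act on $N=\A\otimes_{\Lambda_u}\A.$ For $c\in\A'$ of $W$-degree $w\in P,$ put
\[ c\cdot(a\otimes b)=w(a)\otimes cb,\qquad y_{\xi}\cdot(a\otimes b)=Y_{\xi}(a)\otimes b. \]
The first rule is well defined because $c\,\zeta(u)=w(\zeta(u))\,c,$ and it is an action of $\A'.$ By Lemma 2.2 the second rule is a well-defined action of $S,$ and the relation $cy_{\xi}=y_{w\xi}c$ holds on $N.$

Let $\mu:N\to\A$ be the multiplication. It is $\Lambda_p$-linear, and
\[ \mu\big(\eta^P_{\xi}\cdot(a\otimes b)\big)=Y_{\xi}(a)b+T_{\xi}(a)b=\eta_{\xi}\,ab. \]
Apply both sides of Proposition 1.1 to $1\otimes1$ and then apply $\mu.$ The left-hand side gives $f_P(\eta;p).$ The right-hand side gives $\sum_i\mu\big(g_i(Y)1\otimes\zeta_i(u)\big).$ This proves (\ref{pieri}). The last assertion follows from Lemma 2.1, since $P$ preserves $R\setminus R_P.$ \qed

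The corollary follows because, under its hypotheses, the only coordinates of degree at most $\deg f$ supported in $P$ are the $z_{\alpha}.$

\medskip
\noindent{\bf Example.} Let $W$ be simply laced with $(\alpha,\alpha)=2,$ and let $P$ be a standard parabolic subgroup. Take $f=\sum_iy_{\xi_i}^2,$ where the $\xi_i$ form an orthonormal basis of $V_P.$ Write $\bar\beta$ for the projection of $\beta$ to $V_P.$ At $y=0$ the formula (\ref{pieri}) becomes
\[ \sum_i\theta_{\xi_i}^2-2\sum_{\gamma\in R_P^+}p_{\gamma}
=\sum_{\beta,\beta'}(\bar\beta,\bar\beta')[\beta][\beta']
-\sum_{\beta-\beta'\in R_P}[\beta][\beta']-2\sum_{\gamma\in R_P^+}u_{\gamma}, \]
where $\beta$ and $\beta'$ run over $R_+\setminus R_P.$

\begin{rem}{\rm
For $B_2$ the quadratic relations do not suffice, even at $p=u=y=0.$ Let $e,e'$ be the off-diagonal $2\times2$ matrix units, and put
\[ [\epsilon_1-\epsilon_2]=e,\quad[\epsilon_1+\epsilon_2]=\sqrt{-1}\,e,\quad
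[\epsilon_1]=e',\quad[\epsilon_2]=\sqrt{-1}\,e'. \]
Then (ii) holds and all squares vanish, but $\theta_{\epsilon_1}^2\theta_{\epsilon_2}^2=-2\sqrt{-1}.$}
\end{rem}

\begin{rem}{\rm
We do not know whether the relations (iv) of types $E_6,E_7,E_8$ follow from the quadratic ones when the extra parameters are suitably specialized. At $p=u=0$ this would prove \cite[Conjecture 5.1]{KM1} in type $E.$

For $E_6$ the possible defect is a single central element. Indeed, impose only (i)--(iii) and (\ref{sq}), and let $f\in U_W$ have degree $12.$ By the proof of Proposition 1.1, the part of $X_W(f)$ of highest $y$-degree is closed and has support $W.$ By Lemma 1.3, $X_W(f)$ is then closed and of $y$-degree zero. It commutes with all the $\eta_{\xi},$ and comparing $W$-degrees shows that it commutes with each $[\alpha].$}
\end{rem}

\section{Elliptic representation}
In Sections 3 and 4, $W$ is a Weyl group and $R$ is crystallographic. Fix $\tau$ in the upper half-plane and $W$-invariant constants $c_{\alpha}.$ With Jacobi's odd theta function $\vartheta_1,$ put
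\[ \sigma_{\mu}(z)=\frac{\vartheta_1(z-\mu)\vartheta_1'(0)}{\vartheta_1(z)\vartheta_1(-\mu)}. \]
This function has period $1,$ is multiplied by $e^{2\pi\sqrt{-1}\mu}$ under $z\mapsto z+\tau,$ and has a simple pole of residue $1$ at $z=0.$ Moreover
\[ \sigma_{-\mu}(-z)=-\sigma_{\mu}(z),\qquad\sigma_{\mu}(z)\sigma_{\mu}(-z)=\wp(\mu)-\wp(z). \]

Let $\M$ be the field of meromorphic functions of $x\in V_{\C}.$ Fix a $W$-stable lattice $L\subset V$ of full rank with $(L,R)\subset\Z.$ We call a function {\it elliptic} if it is invariant under $L+\tau L.$ We call $\lambda\in V_{\C}$ {\it regular} if no $(\alpha^{\vee},\lambda)$ lies in $\Z+\Z\tau.$ For regular $\lambda$ put
\[ \DD_{\alpha}=c_{\alpha}\,\sigma_{(\alpha^{\vee},\lambda)}((\alpha,x))\,s_{\alpha}\in\M\rtimes W. \]

We use the following theorem of \cite[Section 3]{BFV}: for every reduced crystallographic root system and all invariant $c_{\alpha},$ the operators $\partial_{\xi}+\sum_{\alpha>0}(\xi,\alpha)\DD_{\alpha}$ commute. It is stated there for generic $\lambda$ and extends to regular $\lambda$ by continuity. Apply it to the root system $\{\pm\beta_k\}$ of rank two, and take the coefficient of $s_{\beta_1}s_{\beta_0}$ in the commutator. This shows that the $\DD_{\alpha}$ satisfy (ii).

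A pair of $W$-equivariant $Z$-valued functions $\bp(\lambda),\bu(x)$ is called {\it admissible} if $\bp$ is holomorphic on the regular set, $\bu$ is meromorphic and elliptic, and
\[ z_{\alpha}(\bp(\lambda))=c_{\alpha}^2\,\wp((\alpha^{\vee},\lambda)),\qquad
z_{\alpha}(\bu(x))=c_{\alpha}^2\,\wp((\alpha,x)). \]
Such a pair gives homomorphisms
\[ \pi_{\lambda}:\Q_W\to\M[y]\rtimes W,\qquad
[\alpha]\mapsto\DD_{\alpha},\quad y\mapsto y,\quad p\mapsto\bp(\lambda),\quad u\mapsto\bu(x), \]
which respect (\ref{sq}). They satisfy $w\,\pi_{\lambda}(a)\,w^{-1}=\pi_{w\lambda}(w(a)).$

\begin{thm}
For every Weyl group there is an admissible pair such that $\pi_{\lambda}$ factors through $\A_W$ for all regular $\lambda.$ For such a pair and any $f\in S^P,$ the function $f_P(y;\bu(x))$ Poisson commutes with the Calogero-Moser Hamiltonian
\[ H_P=\sum_iy_i^2-\sum_{\alpha\in R_P^+}(\alpha,\alpha)c_{\alpha}^2\,\wp((\alpha,x)). \]
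Here the $y_i$ are the momenta conjugate to orthonormal coordinates $x_i.$
\end{thm}
{\it Proof.} We first derive an identity valid for any admissible pair. By rescaling the $c_{\alpha}$ in the theorem of \cite{BFV}, the operators
\[ \nabla_{\xi}=\hbar\partial_{\xi}+\sum_{\alpha\in R_P^+}(\xi,\alpha)\DD_{\alpha} \]
commute. We regard them in the algebra generated over $\C[\hbar]$ by $\M,$ $P$ and the $\hbar\partial_{\xi}.$ Its reduction modulo $\hbar$ is $\M[y]\rtimes P.$ By (\ref{rot}) for the scalar product,
\[ \sum_i\nabla_i^2=\widehat H_P+\hbar B+{\rm const},\qquad
B=\sum_{\alpha\in R_P^+}(\alpha,\alpha)c_{\alpha}\,\sigma'_{(\alpha^{\vee},\lambda)}((\alpha,x))\,s_{\alpha}, \]
where $\widehat H_P$ is $H_P$ with $y_i$ replaced by $\hbar\partial_i.$

This sum commutes with $f_P(\nabla;\bp(\lambda)).$ The reduction of the latter modulo $\hbar$ is $G+X,$ where $G=f_P(y;\bu(x))$ and $X=\pi_{\lambda}(X_P(f)).$ Both $\widehat H_P$ and $G$ are $P$-invariant. Dividing the commutator by $\hbar$ and reducing modulo $\hbar,$ we get
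\begin{equation}\label{poisson}
\{H_P,G\}+\{H_P,X\}+BX-XB=0,
\end{equation}
where the Poisson bracket acts on the coefficient of each group element. If $\pi_{\lambda}$ factors through $\A_W,$ then $X=0$ by Proposition 1.1. This proves the second assertion.

For the first, start with the admissible pair whose components of rank at least two vanish. We correct it by induction on the rank $r\geq2.$ Assume that the relations (iv) of rank less than $r$ hold under every $\pi_{\lambda}.$ Let $P$ be irreducible of rank $r,$ and let $f\in U_P$ have degree $d.$

By Proposition 1.1 for the proper parabolic subgroups of $P,$ the element $X$ is the image of $X_P(f)^{[P]}.$ It commutes with the $\pi_{\lambda}(\eta^P_{\xi}),$ so its part of highest $y$-degree commutes with the $y_{\xi}$ and lies in $\M[y].$ That part is therefore a homogeneous part of $\pi_{\lambda}(C_P(f)).$ By Lemma 1.3, either $X=0$ or $X$ has $y$-degree $d-2k$ with $k\geq r.$

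Suppose that, for some $k\geq r,$ the $y$-degree of $X$ is at most $d-2k$ for all such $P,$ $f$ and $\lambda.$ The parts $F_P(f)$ of $y$-degree $d-2k$ then define an element $F(\lambda,x)\in Z.$ It is holomorphic in regular $\lambda$ and satisfies $F(w\lambda,wx)=wF(\lambda,x).$ It is also elliptic in $x.$ Indeed, for $\nu\in L$ the coefficient of $\DD_{\alpha_1}\cdots\DD_{\alpha_l}$ is invariant under $x\mapsto x+\nu.$ Under $x\mapsto x+\tau\nu$ it is multiplied by $e^{2\pi\sqrt{-1}(\lambda-w\lambda,\nu)},$ where $w=s_{\alpha_1}\cdots s_{\alpha_l},$ and here $w=1.$

Take the terms of $y$-degree $d-2k+1$ in (\ref{poisson}). They show that $2\sum_iy_i\partial_iF_P(f)$ is a homogeneous part of $-\{H_P,G\},$ which does not depend on $\lambda.$ Fix a regular $\lambda_0$ and put
\[ F'=F(\lambda,x)-F(\lambda_0,x),\qquad F''=-F(\lambda_0,x). \]
For each numerical value of $y,$ the elliptic function $F'_P(f)$ of $x$ is constant in the direction $y.$ For $y$ outside countably many hyperplanes, the line $\C y$ is dense in the torus $V_{\C}/(L+\tau L).$ Hence $F'$ does not depend on $x,$ and
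\[ F(\lambda,x)=F'(\lambda)-F''(x). \]
By averaging over $W$ we may assume that $F'$ and $F''$ are equivariant.

Replace $\bp$ by $\bp+F'$ and $\bu$ by $\bu+F''.$ The pair stays admissible, and its components of smaller rank do not change. By (\ref{def}), $X$ changes by
\[ -F'_P(f)\big(\pi_{\lambda}(\eta^P)\big)+F''_P(f)(y). \]
This removes its part of $y$-degree $d-2k,$ so we can pass from $k$ to $k+1.$ After finitely many steps all the $X$ vanish. Their closed parts give the relations (iv) of rank $r.$ \qed

\section{Subalgebra generated by Dunkl elements}
Fix a pair as in Theorem 3.1 and a regular $\lambda.$ Let $\tilde{\A}_W$ be the algebra generated by $\M$ and the $[\alpha],$ subject to (i), (ii), the rule $[\alpha]g=s_{\alpha}(g)[\alpha]$ for $g\in\M,$ and (iv) with $p=\bp(\lambda),$ $u=\bu(x).$ For $W=S_n$ and $c_{\alpha}=1$ it is the algebra $\tilde{\E}_n(\psi_{ij})$ of \cite[Section 3]{KM2}.

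There are homomorphisms
\[ \A_W\to\tilde{\A}_W\to\M\rtimes W, \]
the first of which sends $y$ to $0.$ So the Pieri formula (\ref{pieri}) holds in $\tilde{\A}_W.$ It also holds for the truncated elliptic Dunkl operators $\Theta_{\xi}=\sum_{\alpha\in R_+}(\xi,\alpha)\DD_{\alpha}.$ The field $\M^W$ is central in both algebras.

\begin{thm}
Assume $c_{\alpha}>0$ for all $\alpha.$ Let $J$ be the ideal of $\M^W[y]$ generated by
\[ f_W(y;\bp(\lambda))-f_W(0;\bu(x)), \]
where $f$ runs over a system of basic invariants of $W$ on $V.$ Then $y_{\xi}\mapsto\theta_{\xi}\mapsto\Theta_{\xi}$ gives isomorphisms
\[ \M^W[y]/J\;\cong\;\M^W[\theta_{\xi}\,|\,\xi\in V]\;\cong\;\M^W[\Theta_{\xi}\,|\,\xi\in V]. \]
These algebras have dimension $|W|$ over $\M^W,$ and the last one is maximal commutative in $\M\rtimes W.$
\end{thm}
{\it Proof.} By Proposition 1.1 both maps are well defined, and they are surjective. The generators of $J$ have the basic invariants as their parts of highest degree. So the first algebra has dimension at most $|W|.$

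At a general point $x,$ an element of $\M\rtimes W$ acts on the space of functions on the orbit $Wx.$ It suffices to find $\xi$ such that $\Theta_{\xi}$ has $|W|$ distinct eigenvalues there for all $x$ in some open set. Then $1,\Theta_{\xi},\ldots,\Theta_{\xi}^{|W|-1}$ are independent over $\M^W,$ and they span the centralizer of $\Theta_{\xi}$ in the matrix algebra $\M\rtimes W\cong{\rm End}_{\M^W}(\M).$

Take a real point $x$ on no reflecting hyperplane. Identify the functions on $W\varepsilon x$ with those on $Wx.$ As $\varepsilon\to0,$ the operators $\varepsilon\Theta_{\xi}$ tend to
\[ K_{\xi}=\sum_{\alpha\in R_+}c_{\alpha}\frac{(\xi,\alpha)}{x_{\alpha}}\,s_{\alpha}, \]
where $x_{\xi}$ denotes multiplication by $(\xi,\cdot).$ The $K_{\xi}$ commute, are skew-Hermitian, and satisfy $wK_{\xi}w^{-1}=K_{w\xi}.$ So the space is an orthogonal sum of subspaces $N_{\kappa},$ $\kappa\in V,$ on which $K_{\xi}=\sqrt{-1}(\kappa,\xi).$ We have $wN_{\kappa}=N_{w\kappa}.$

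Let $v\in N_{\kappa}$ be a nonzero component of the constant function $1.$ Then $s_{\alpha}v=v$ if $(\alpha,\kappa)=0,$ and $s_{\alpha}v\perp v$ otherwise. Since
\[ x_{\xi}K_{\xi}-K_{\xi}x_{\xi}=\sum_{\alpha\in R_+}c_{\alpha}(\xi,\alpha)(\xi,\alpha^{\vee})s_{\alpha}, \]
we obtain, for every $\xi\in V,$
\[ 0=\big\langle(x_{\xi}K_{\xi}-K_{\xi}x_{\xi})v,v\big\rangle
=\|v\|^2\sum_{\alpha\in R_+,\ (\alpha,\kappa)=0}c_{\alpha}(\xi,\alpha)(\xi,\alpha^{\vee}). \]
By positivity no root is orthogonal to $\kappa.$ So the orbit $W\kappa$ has $|W|$ points, and $K_{\xi}$ has $|W|$ distinct eigenvalues for generic $\xi.$ The same then holds for $\Theta_{\xi}$ near $\varepsilon x$ when $\varepsilon$ is small. \qed

\section{Specializations}
Let $W$ be of type $A_{n-1}$ or $D_n,$ acting on $\R^n.$ Put
\[ [ij]=[\epsilon_i-\epsilon_j],\qquad\overline{[ij]}=[\epsilon_i+\epsilon_j],\qquad
\{ij\}=[ij]+\overline{[ij]}, \]
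and denote the corresponding parameters by $z_{ij},\bar z_{ij}.$ In type $A$ all barred symbols are read as zero. Then $\eta_i=y_i+\sum_{j\neq i}\{ij\}.$ For $I\subset\{1,\ldots,n\}$ let $P(I)$ be the subgroup fixing all $\epsilon_j$ with $j\notin I.$ Define
\[ \Delta_I(y;z)=\sum_{M}\ \prod_{\{i,j\}\in M}(z_{ij}-\bar z_{ij})\prod_{i\ {\rm unmatched}}y_i, \]
where $M$ runs over the partial matchings of $I.$ Define also
\[ \Gamma_I(y;z;t)=\sum_{K\subset I}\Delta_{I\setminus K}(y;z)^2\sum_{\Pi}\
\prod_{(i_1,\ldots,i_k)\in\Pi}\Big((-1)^kt^2\prod_{l=1}^{k-1}(z_{i_li_{l+1}}+\bar z_{i_li_{l+1}})\Big), \]
where $\Pi$ runs over the partitions of $K$ into nonempty blocks, each with a linear order. With elliptic potentials, expressions of this shape are familiar from the Calogero-Moser integrals of classical type; see \cite{Os}.

\begin{prop}
Let $P=P(I).$ In type $A,$ the map $f\mapsto f_P$ sends $\prod_{i\in I}(y_i+t)$ to $\Delta_I(y+t;z).$ In type $D,$ it sends $\prod_{i\in I}y_i$ to $\Delta_I$ and $\prod_{i\in I}(y_i^2-t^2)$ to $\Gamma_I.$
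\end{prop}
{\it Proof.} For $|I|\leq2$ this follows from $y_{\alpha}^2\mapsto y_{\alpha}^2-4z_{\alpha}.$ Let $|I|\geq3,$ and use induction on $|I|.$ The constant term of $\Gamma_I$ in $t$ is $\Delta_I^2,$ so it needs no separate proof. All other coefficients in $t$ have degree less than $2\,\rk P.$ By Lemma 1.3 they have no terms of support $P.$ By Lemma 1.1 it therefore suffices to compare both sides after applying $\rho_{P'}$ for $P'\subsetneq P.$

The subgroup $P'$ divides $I$ into blocks, and $\rho_{P'}(\Delta_I)$ and $\rho_{P'}(\Gamma_I)$ factor over the blocks. This settles type $A.$ In type $D,$ each block carries either a smaller group of type $D$ or a group of type $A$ in suitable coordinates $\pm y_i.$ Changing the sign of $y_i$ and exchanging $z_{ij}$ with $\bar z_{ij}$ for all $j$ negates $\Delta_I$ and fixes $\Gamma_I.$ So it remains to check that
\[ \Gamma_I(y;z;t)=\Delta_I(y+t;z)\,\Delta_I(y-t;z)\qquad\mbox{when }\bar z=0. \]

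The union of two matchings consists of even cycles, double edges and paths. Consider a path with $k\geq2$ vertices and ends $i,j.$ Summing over its two alternating colourings gives the weight $2y_iy_j+2(-1)^kt^2$ times the product of its edges. An isolated vertex has weight $y_i^2-t^2.$ Expand the product, and let $K$ be the union of the paths and isolated vertices for which the term with $t^2$ is chosen. The remaining terms add up to $\Delta_{I\setminus K}^2,$ and we obtain $\Gamma_I.$ \qed

Thus in type $D_n,$ with $I=\{1,\ldots,n\},$ the complete list of relations in Theorem 4.1 is
\[ \Delta_I(\theta;\bp)=\Delta_I(0;\bu),\qquad\Gamma_I(\theta;\bp;t)=\Gamma_I(0;\bu;t). \]

For $K\subset I$ put
\[ \Sigma_K=\sum\{a_1b_1\}\cdots\{a_kb_k\}, \]
where $(a_1,\ldots,a_k)$ runs over the orderings of $K,$ and $b_1\leq\cdots\leq b_k$ lie outside $I.$

\begin{prop}
In types $A$ and $D$ one has
\begin{equation}\label{AD}
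\Delta_I(y+\theta;p)=\sum_{K\subset I}\Delta_{I\setminus K}(y;u)\,\Sigma_K.
\end{equation}
\end{prop}
{\it Proof.} We evaluate (\ref{pieri}) for $P=P(I)$ and $f=\prod_{i\in I}y_i.$ Let $K\subset I'\subset I$ and $i\in I\setminus I',$ and put $g=\Delta_{I'\setminus K}(y;u).$ We claim that
\begin{equation}\label{step}
Y_i(g\Sigma_K)=y_i\,g\Sigma_K+g\Sigma_{K\cup\{i\}}.
\end{equation}

For $a\in I\setminus\{i\}$ consider $\ad_{\epsilon_i-\epsilon_a}+\ad_{\epsilon_i+\epsilon_a},$ without the second summand in type $A.$ By Lemma 2.1 it kills $g\Sigma_K$ if $a\notin K.$ If $a\in K,$ it replaces the factor $\{ab\}$ in each word by $\{ab\}\{ib\}$ and leaves $g$ and the other factors unchanged. Left multiplication by $\{ib\},$ $b\notin I,$ inserts this factor in front of those with second index $b,$ because factors with disjoint indices commute. Each word of $\Sigma_{K\cup\{i\}}$ arises exactly once, which proves (\ref{step}).

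Let $G_{I'}$ be the right-hand side of (\ref{pieri}) formed with $\Delta_{I'}$ in place of $f_P,$ keeping the operators $Y_i$ of $P(I).$ The recursion
\[ \Delta_{I'\cup\{i\}}=y_i\Delta_{I'}+\sum_{a\in I'}(z_{ia}-\bar z_{ia})\Delta_{I'\setminus\{a\}} \]
and Lemma 2.2 give
\[ G_{I'\cup\{i\}}=Y_i(G_{I'})+\sum_{a\in I'}G_{I'\setminus\{a\}}(u_{ia}-\bar u_{ia}). \]
The factor $u_{ia}-\bar u_{ia}$ commutes with $\Sigma_K$ when $i,a\notin K.$ By (\ref{step}) and induction on $|I'|$ we get $G_{I'}=\sum_{K\subset I'}\Delta_{I'\setminus K}(y;u)\Sigma_K.$ The case $I'=I$ is (\ref{AD}). \qed

In type $A$ we may substitute $y_1=\cdots=y_n=t$ in (\ref{AD}). Put $p_{ij}=\wp(\lambda_i-\lambda_j)$ and $u_{ij}=\wp(x_i-x_j),$ and take the coefficient of $t^{|I|-k}.$ On the left we get the deformed elementary symmetric polynomial $E_k(\theta_i\,|\,i\in I)$ of \cite{KM2}. Let $\phi(I_0)=\Delta_{I_0}(0;u)$ be the sum over the perfect matchings of $I_0.$ We obtain
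\[ E_k(\theta_i\,|\,i\in I)=\sum_{I_0\subset I}\phi(I_0)
\sum_{K\subset I\setminus I_0,\ |K|=k-|I_0|}\Sigma_K, \]
which is \cite[Theorem 3.1]{KM2}. With $u=0$ and arbitrary $p$ we get \cite[Theorem 3.1]{Po}.

\begin{rem}{\rm
For any finite Coxeter group, the algebra $\A_W^0$ at $p=u=0$ maps onto the Nichols-Woronowicz algebra $\B_W.$ This follows by Bazlov's argument \cite{Ba}. The algebra $\B_W$ satisfies (i) and (ii), and it is graded by $W$-degree and by support. It has operators $D_{\gamma},$ $\gamma\in R_+,$ with common kernel $\C,$ such that $D_{\gamma}[\alpha]=\delta_{\gamma\alpha}$ for $\alpha\in R_+$ and
\[ D_{\gamma}(ab)=aD_{\gamma}(b)+D_{\gamma}(a)s_{\gamma}(b). \]
Their $S$-linear extensions to $S\otimes\B_W$ obey the same rule. On polynomials in $\eta^P$ they act as multiples of divided differences if $\gamma\in R_P,$ and as zero otherwise. Hence $f(\eta^P)=f(y)$ for $f\in S^P,$ which gives (iv). So the relations (iv) are deformations of relations of $\B_W.$}
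\end{rem}

\end{document}
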